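\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\h}{\mathcal{H}}
\newcommand{\Gd}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pt}{\mathrm{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkw}{\mathfrak{w}}
\newcommand{\bs}{\beta_{\ast}}

\title{\textsc{\Large A Short Proof of the Spectral Gap Bound for the Metropolis dynamics of the GREM}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the bound of Nascimento and Fontes on the inverse spectral gap of the Metropolis dynamics for the Generalized Random Energy Model, at every temperature and for any number of levels. It consists of a deterministic path inequality and two union bounds, and involves no estimate of a partition function. It also yields an explicit error term.
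\end{abstract}

\section{Introduction and Main Result}

Derrida's Generalized Random Energy Model (GREM) \cite{D} is a spin glass on $\Sigma_N=\{-1,+1\}^N$ whose energies are Gaussian and hierarchically correlated. Its parameters are an integer $k\geq1$ and positive numbers $p_1,\ldots,p_k$ and $a_1,\ldots,a_k$ with $\sum_j p_j=\sum_j a_j=1$. The spins are divided into $k$ consecutive levels, of sizes
\[
 N_j=\lfloor p_jN\rfloor\quad(j<k),\qquad N_k=N-N_1-\cdots-N_{k-1}.
\]
We write $\sigma_j\in\Sigma_{N_j}$ for the $j$-th level of $\sigma\in\Sigma_N$, and $\sigma^i$ for its $i$-th spin.

Take independent centered Gaussian variables $E^{(j)}_{\sigma_1\cdots\sigma_j}$ of variance $N$, one for each $j\leq k$ and each string $\sigma_1\cdots\sigma_j$. They are defined, for all $N$, on a common probability space with measure $\p$. The Hamiltonian and the Gibbs measure at inverse temperature $\beta>0$ are
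\begin{align}\label{H}
 \h(\sigma)=-\sum_{j=1}^k\sqrt{a_j}\,E^{(j)}_{\sigma_1\cdots\sigma_j},\qquad
 \pi_N(\sigma)=\frac{e^{-\beta\h(\sigma)}}{Z_N},
\end{align}
where $Z_N$ is the normalization. Each $\h(\sigma)$ is a centered Gaussian of variance $N$.

\paragraph{The Ground State Constant.}
Put $\bs=\sqrt{2\log2}$, $P_j=p_1+\cdots+p_j$ and
\[
 B(i,j)=\bs\sqrt{\frac{p_i+\cdots+p_j}{a_i+\cdots+a_j}},\qquad 1\leq i\leq j\leq k.
\]
Starting from $J_0^*=0$, let $J_l^*$ be the smallest minimizer of $B(J_{l-1}^*+1,\cdot)$ on $\{J_{l-1}^*+1,\ldots,k\}$, and stop at the index $l_k$ for which $J^*_{l_k}=k$. For $1\leq l\leq l_k$, set
\begin{align}\label{w}
 \beta_l=B(J_{l-1}^*+1,J_l^*),\qquad
 \fkw_j^*=\beta_l\sqrt{a_j}\quad\text{for }J_{l-1}^*<j\leq J_l^*.
\end{align}
This defines a vector $\fkw^*\in\R^k$. Let also $\fka=(\sqrt{a_1},\ldots,\sqrt{a_k})$ and $\fkm^*=\beta\fka$. The inner product $\langle\fka,\fkw^*\rangle$ is known to be the limit of $-N^{-1}\min\h$; see \cite{CCP,BK}. Only the upper bound matters here, and we prove it below.

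\paragraph{Dynamics.}
Write $\sigma\sim\tau$ when $\sigma$ and $\tau$ differ in exactly one spin. The Metropolis dynamics is the continuous-time chain with generator $\Pt-I$, where $\Pt$ is the stochastic matrix with
\begin{align}\label{P}
 \Pt(\sigma,\tau)=\frac1N\,e^{-\beta[\h(\tau)-\h(\sigma)]^+}\quad\text{for }\sigma\sim\tau,
\end{align}
and with no other off-diagonal entries. It is reversible for $\pi_N$. Its spectral gap $\lambda_N$ is one minus the second largest eigenvalue of $\Pt$.

For $k=1$, the Random Energy Model (REM), Fontes, Isopi, Kohayakawa and Picco \cite{FIKP} showed that $-N^{-1}\log\lambda_N\to\bs\beta$ almost surely. Nascimento and Fontes \cite[Theorem 1]{NF} extended the upper bound to every $k$. Their theorem is \eqref{main} below, and our purpose is to give it a simpler proof.

\begin{teo}\label{Thm1}
For every $\beta>0$,
\begin{align}\label{main}
 \limsup_{N\uparrow\infty}-\frac1N\log\lambda_N\leq\langle\fkm^*,\fkw^*\rangle\qquad\p\text{-a.s.}
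\end{align}
More precisely, $\p$-almost surely, for all large $N$ and all $\beta>0$,
\begin{align}\label{quant}
 \frac1{\lambda_N}\leq18\,N^{5+2\beta/\beta_1}\exp\Big(\langle\fkm^*,\fkw^*\rangle N+2\beta\sqrt{N\log N}\Big).
\end{align}
\end{teo}

We comment on the proof and on its sources.
\begin{enumerate}
\item The proof in \cite{NF} uses the canonical path bound of \cite{S} (see also \cite{DS}), in which both ends of a path carry Gibbs weights. The load of an edge is then a product of partition functions of two subcubes. Most of \cite{NF} goes into controlling these products uniformly, by coarse graining, large deviations and convex optimization. We instead take one end of the path uniform among the configurations whose energy is not too high. The Gibbs weight of the other end is absorbed by the conductances along the path, and only a trivial count remains.

\item The idea of avoiding high energies by choosing among many independent paths comes from \cite{FIKP}. In \cite{NF} the independence is obtained from the first level, as it is here, but pairs with close first levels need a second construction. We use the translates of a single path, which work for all pairs.

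\item The closest argument in spirit is that of \v{C}ern\'y and Wassmer \cite[Section 3]{CW} for the REM. They bound the gap of an accelerated chain with a nearly uniform invariant measure. To do so they embed the hypercube in the set of its good vertices, using detours that flip auxiliary spins. We need neither the auxiliary chain nor the embedding.

\item Path bounds with different measures at the two ends appear in \cite{MP}, and paths ending in a prescribed subset in \cite{Sch}. Bounding a Metropolis gap by an energy barrier goes back to Holley and Stroock \cite{HS}; the point of Lemma \ref{Lgap} below is that its prefactor is polynomial in $N$. No result of these papers is used in the proof.
\end{enumerate}

Section \ref{S2} proves the deterministic inequality and reduces Theorem \ref{Thm1} to two propositions on the energies. These are proved in Sections \ref{S3} and \ref{S4}. The appendix records an algebraic property of $\fkw^*$.

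\section{Proof of Theorem \ref{Thm1} -- Translated paths}\label{S2}

By \eqref{P}, $\pi_N(\sigma)\Pt(\sigma,\tau)=N^{-1}\,(\pi_N(\sigma)\wedge\pi_N(\tau))$ for $\sigma\sim\tau$. Hence the Dirichlet form of a function $f\colon\Sigma_N\to\R$ is
\begin{align}\label{Dir}
 \Ec(f)=\frac1{2N}\sum_{\sigma}e_f(\sigma),\qquad
 e_f(\sigma)=\sum_{\tau\sim\sigma}\big(\pi_N(\sigma)\wedge\pi_N(\tau)\big)\big(f(\sigma)-f(\tau)\big)^2.
\end{align}
By the variational characterization of the gap, $1/\lambda_N$ is the least constant $C$ such that $\Var_{\pi_N}(f)\leq C\,\Ec(f)$ for all $f$.

Let $\theta_i$ denote the flip of the $i$-th spin. Given $\eta,\upsilon\in\Sigma_N$, let
\[
 \gamma_t=(\upsilon^1,\ldots,\upsilon^t,\eta^{t+1},\ldots,\eta^N),\qquad0\leq t\leq N,
\]
be the left-to-right path from $\eta$ to $\upsilon$. For $1\leq i\leq N$, we translate it by $\theta_i$ and reattach its ends:
\begin{align}\label{walk}
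 x^i_{-1}=\eta,\qquad x^i_t=\theta_i\gamma_t\quad(0\leq t\leq N),\qquad x^i_{N+1}=\upsilon.
\end{align}
This is a walk of $N+2$ steps in which successive points are equal or adjacent. Prescribing $x^i_t=x^i_t(\eta,\upsilon)$ amounts to prescribing $N$ of the $2N$ spins of $(\eta,\upsilon)$. So, for fixed $i$ and $t$,
\begin{align}\label{count}
 \#\{(\eta,\upsilon):x^i_t(\eta,\upsilon)=\sigma\}=2^N\qquad\text{for every }\sigma\in\Sigma_N.
\end{align}
Finally, define
\begin{align}\label{height}
 h_N=\max_{\eta,\upsilon}\ \min_{1\leq i\leq N}\ \max_{0\leq t\leq N}\h\big(x^i_t(\eta,\upsilon)\big).
\end{align}

\begin{lem}\label{Lgap}
For any function $\h\colon\Sigma_N\to\R$ and any $\beta>0$, the gap of the chain \eqref{P} satisfies
\[
 \frac1{\lambda_N}\leq2N^3(N+2)^2K,\qquad\text{where }K=e^{\beta(h_N-\min\h)}.
\]
\end{lem}

\begin{proof}
Call $\sigma$ \emph{good} if $\h(\sigma)\leq h_N$, and let $\Gd$ be the set of good configurations. Taking $\upsilon=\eta$ in \eqref{height} shows that every configuration has a good neighbor. Thus $|\Gd|\geq2^N/N$, and in particular $K\geq1$.

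Let $\eta\in\Sigma_N$ and $\upsilon\in\Gd$. By \eqref{height}, there is an $i$ such that every point $\sigma$ of the walk \eqref{walk} is either good or equal to $\eta$. In both cases $\pi_N(\eta)\leq K\pi_N(\sigma)$. Each step of this walk therefore satisfies
\[
 \pi_N(\eta)\big(f(x^i_t)-f(x^i_{t+1})\big)^2\leq K\,e_f(x^i_t).
\]
Apply the Cauchy--Schwarz inequality along the walk, and then add the nonnegative terms that correspond to the other values of $i$:
\begin{align}\label{pair}
 \pi_N(\eta)\big(f(\eta)-f(\upsilon)\big)^2\leq(N+2)K\sum_{i=1}^N\sum_{t=-1}^Ne_f\big(x^i_t(\eta,\upsilon)\big).
\end{align}

Now sum \eqref{pair} over $\eta\in\Sigma_N$ and $\upsilon\in\Gd$. The left side gives at least $|\Gd|\Var_{\pi_N}(f)$, because the variance is at most the mean square distance to any constant, here $f(\upsilon)$. On the right side we extend the sum to all $\upsilon\in\Sigma_N$. By \eqref{count} and \eqref{Dir}, each of the $N(N+2)$ pairs $(i,t)$ then contributes $2^N\sum_\sigma e_f(\sigma)=2^N\,2N\Ec(f)$. Hence
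\[
 \frac{2^N}N\,\Var_{\pi_N}(f)\leq2N^2(N+2)^2K\,2^N\Ec(f).\qedhere
\]
\end{proof}

It remains to estimate the two terms in the exponent of $K$ for the GREM.

\begin{prop}\label{Pheight}
$\p$-almost surely, $h_N\leq2\sqrt{N\log N}$ for all large $N$.
\end{prop}

\begin{prop}\label{Pmin}
$\p$-almost surely, $-\min\h\leq\langle\fka,\fkw^*\rangle N+2\beta_1^{-1}\log N$ for all large $N$.
\end{prop}

Neither statement involves $\beta$. Inserting them in Lemma \ref{Lgap} and using $N+2\leq3N$ gives \eqref{quant}, and hence Theorem \ref{Thm1}. In proving them we use the tail bound $\p(X>x)\leq e^{-x^2/(2v)}$, valid for $x\geq0$ and a centered Gaussian $X$ of variance $v$.

\section{Proof of Proposition \ref{Pheight}}\label{S3}

Let $N\geq2$ and fix $\eta,\upsilon\in\Sigma_N$. Consider the events
\[
 A_i=\Big\{\max_{0\leq t\leq N}\h(\theta_i\gamma_t)>2\sqrt{N\log N}\Big\}.
\]
The tail bound gives $\p(A_i)\leq(N+1)N^{-2}\leq2/N$.

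\paragraph{Step 1 -- Independent translates.}
Let $D=\{i\leq N_1:\eta^i\neq\upsilon^i\}$, listed in increasing order. Obtain $I$ from $\{1,\ldots,N_1\}$ by deleting the second, fourth, sixth, \ldots\ elements of $D$. Then $|I|\geq N_1/2$, and $I$ does not contain two successive elements of $D$.

Suppose that $\theta_i\gamma_s$ and $\theta_{i'}\gamma_t$ have the same first level, for some distinct $i,i'\leq N_1$ and some $s\leq t$. Then the first levels of $\gamma_s$ and $\gamma_t$ differ exactly at $i$ and $i'$; that is, $D\cap(s,t]=\{i,i'\}$. So $i$ and $i'$ are successive elements of $D$, and they cannot both lie in $I$.

The translates indexed by $I$ thus visit pairwise disjoint sets of first levels. Every Gaussian variable entering $\h(\sigma)$ in \eqref{H} has an index beginning with $\sigma_1$. The events $A_i$, $i\in I$, therefore depend on disjoint families of these variables, and are independent.

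\paragraph{Step 2 -- Union bound.}
By Step 1, $\p(A_1\cap\cdots\cap A_N)\leq(2/N)^{N_1/2}$. Summing over the pairs $(\eta,\upsilon)$, we get
\[
 \p\Big(h_N>2\sqrt{N\log N}\Big)\leq4^N(2/N)^{N_1/2}.
\]
This is summable in $N$, since $N_1\geq p_1N-1$. The Borel--Cantelli lemma completes the proof.\qed

\section{Proof of Proposition \ref{Pmin}}\label{S4}

This is the usual first moment bound. For $1\leq l\leq l_k$, let
\[
 Y_l(\sigma)=\sum_{j\leq J_l^*}\fkw_j^*\,E^{(j)}_{\sigma_1\cdots\sigma_j},\qquad
 v_l=\sum_{j\leq J_l^*}(\fkw_j^*)^2=\bs^2P_{J_l^*},
\]
where the last equality is a consequence of \eqref{w}. The variable $Y_l(\sigma)$ is a centered Gaussian of variance $Nv_l$. It depends on $\sigma$ only through the first $J_l^*$ levels, for which there are at most $2^{NP_{J_l^*}}=e^{Nv_l/2}$ choices. So, for $x\geq0$,
\[
 \p\Big(\max_\sigma Y_l(\sigma)>Nv_l+x\Big)\leq\exp\Big(\frac{Nv_l}2-\frac{(Nv_l+x)^2}{2Nv_l}\Big)\leq e^{-x}.
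\]
Take $x=2\log N$. By the Borel--Cantelli lemma, almost surely for all large $N$, we have $Y_l(\sigma)\leq Nv_l+2\log N$ for every $l$ and $\sigma$. Lemma \ref{Label}, applied first to $y_j=E^{(j)}_{\sigma_1\cdots\sigma_j}$ and then to $y=\fkw^*$, now gives
\[
 -\h(\sigma)=\sum_lc_lY_l(\sigma)\leq\sum_lc_l\,(Nv_l+2\log N)=\langle\fka,\fkw^*\rangle N+\frac{2\log N}{\beta_1}
\]
for every $\sigma$, as required.\qed

\appendix
\section{Appendix}

The following is a summation by parts; a similar one underlies \cite[Lemma A.1]{NF}.

\begin{lem}\label{Label}
Let $c_l=\beta_l^{-1}-\beta_{l+1}^{-1}$ for $1\leq l\leq l_k$, with $\beta_{l_k+1}=\infty$. Then $c_l\geq0$, $\sum_lc_l=\beta_1^{-1}$, and
\[
 \langle\fka,y\rangle=\sum_{l=1}^{l_k}c_l\sum_{j\leq J_l^*}\fkw_j^*y_j\qquad\text{for all }y\in\R^k.
\]
\end{lem}

\begin{proof}
For $l<l_k$, the number $B(J_{l-1}^*+1,J_{l+1}^*)^2$ is an average of $\beta_l^2$ and $\beta_{l+1}^2$ with positive weights. By the choice of $J_l^*$, it is at least $\beta_l^2$. Hence $\beta_{l+1}\geq\beta_l$, and $c_l\geq0$. Telescoping gives $\sum_{l\geq m}c_l=\beta_m^{-1}$. So, if $J_{m-1}^*<j\leq J_m^*$, the coefficient of $y_j$ on the right side is $\fkw_j^*/\beta_m=\sqrt{a_j}$.
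\end{proof}

\end{document}
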